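\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\Dp}{\mathcal{D}^{+}}
\newcommand{\Dm}{\mathcal{D}^{-}}
\newcommand{\ri}{\mathbin{\lrcorner}}
\newcommand{\gp}{\mathbin{\scriptstyle\triangle}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{\sffamily A Short Proof of the Reduction of Second Order Elliptic Equations to the Dirac--Beltrami Equation}
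\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duse showed that the Dirichlet problem for $\dive A\nabla u=0$, with measurable coefficients on a $C^2$-domain in $\R^n$, is equivalent to a half-Dirichlet problem for a first order system of Beltrami type. The difficulty is to construct a conjugate bivector field of class $W^{1,2}$ up to the boundary, and for this he appeals to Hodge theory on manifolds with boundary. We give a self-contained proof that uses no Hodge theory, no Gaffney inequality, no elliptic regularity theorem and no compact embedding. The conjugate field is the orthogonal projection of a potential defined on all of $\R^n$. The projection preserves $W^{1,2}$ because its range is invariant under flows tangent to the boundary. The matrix $A$ need not be normal, and our topological hypothesis on the domain is shown to be necessary.
\end{abstract}

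\tableofcontents

\section{\sffamily Introduction}

\subsection{\sffamily Introduction}

The purpose of this paper is to prove the main theorem of Duse \cite[Theorem 1.1]{Du} by elementary means. That theorem concerns weak solutions $u\in W^{1,2}(\Om)$ of
\begin{align}\label{eq:Dir}
\left\{
\begin{array}{ll}
\dive A(x)\nabla u(x)=0, & x\in\Om,\\
u(x)=\phi(x), & x\in\dv\Om,
\end{array}\right.
\end{align}
where $A$ is bounded, measurable and uniformly elliptic.

On a simply connected planar domain the field $B=A\nabla u$ has a stream function $v$, and $u+iv$ satisfies a Beltrami equation. The algebra behind this works in every dimension, as in the work of Iwaniec and Sbordone \cite{IS}: the Cayley transform
\begin{align*}
\M=(I-A)(I+A)^{-1}
\end{align*}
sends $\nabla u+B$ to $\nabla u-B$. Duse's substitute for the stream function is a bivector field $v$ that solves the \emph{gauge problem}
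\begin{align}\label{eq:Gauge}
\left\{
\begin{array}{ll}
\delta v=B,\quad dv=0 & \text{in }\Om,\\
v_T=0 & \text{on }\dv\Om.
\end{array}\right.
\end{align}
Here $d$ is the exterior derivative, $\delta=-d^\ast$, and $v_T$ is the tangential trace. Let $\mathcal{D}^\pm=d\pm\delta$ be the Hodge--Dirac operators and let $\widehat{\M}$ be the exterior extension of $\M$. Then $F=u+v$ solves the half-Dirichlet problem for the \emph{Dirac--Beltrami equation},
\begin{align}\label{eq:DB}
\left\{
\begin{array}{ll}
\Dm F(x)=\widehat{\M}(x)\Dp F(x), & x\in\Om,\\
F_T(x)=\phi(x), & x\in\dv\Om.
\end{array}\right.
\end{align}

All the analysis lies in solving \eqref{eq:Gauge} uniquely in $W^{1,2}$. We start from the fact that the two conditions $dv=0$ and $v_T=0$ amount to one: the extension of $v$ by zero is closed in $\R^n$. This condition defines a closed subspace $Z$ of $L^2$, and it does not involve the metric. We solve $\delta w=B$ by the Fourier transform, ignoring the other two conditions, and let $v$ be the orthogonal projection of $w$ onto $Z$. Flows tangent to $\dv\Om$ then give the regularity of $v$, and a flow transversal to $\dv\Om$ gives its uniqueness.

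\subsection{\sffamily Main Results}

Let $\mathbf{H}^k_c(\Om)$ denote de Rham cohomology with compact supports. Thus $\mathbf{H}^k_c(\Om)=0$ means that every closed field in $C_0^\infty(\Om,\Lambda^k)$ equals $da$ for some $a\in C_0^\infty(\Om,\Lambda^{k-1})$. Our topological hypothesis is
\begin{align}\label{eq:Top}
\mathbf{H}^1_c(\Om)=\mathbf{H}^2_c(\Om)=0.
\end{align}
For $n\geq3$ it holds whenever $\Om$ is diffeomorphic to a ball, since $\mathbf{H}^k_c(\R^n)=0$ for $k<n$ by the Poincar\'e lemma \cite[\S4]{BT}.

\begin{Thm}\label{thm:Main}
Let $\Om\subset\R^n$, $n\geq3$, be a bounded $C^2$-domain and let $\phi\in W^{1/2,2}(\dv\Om)$.
\begin{itemize}
\item[(i)] Assume \eqref{eq:Top}. Let $A\in L^\infty(\Om,\LL(\R^n))$ and $\lambda>0$ satisfy $\langle A(x)\xi,\xi\rangle\geq\lambda|\xi|^2$ for a.e.\ $x$ and all $\xi\in\R^n$, and let $u\in W^{1,2}(\Om)$ be a weak solution of \eqref{eq:Dir}. Then \eqref{eq:Gauge} with $B=A\nabla u$ has exactly one solution $v\in W^{1,2}(\Om,\Lambda^2)$. The Cayley transform $\M$ of $A$ satisfies $\|\M\|_\infty<1$, and $F=u+v$ solves \eqref{eq:DB}.
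\item[(ii)] Conversely, let $\M\in L^\infty(\Om,\LL(\R^n))$ with $\|\M\|_\infty<1$, and suppose that $F\in W^{1,2}(\Om,\Lambda^0\oplus\Lambda^2)$ solves \eqref{eq:DB}. Then $A=(I-\M)(I+\M)^{-1}$ is bounded and uniformly elliptic, the scalar part $u$ of $F$ is a weak solution of \eqref{eq:Dir}, and the bivector part solves \eqref{eq:Gauge} with $B=A\nabla u$.
\end{itemize}
\end{Thm}

\begin{rem}
In \cite{Du} the matrix $A$ is also assumed normal, and $\Om$ is called simply connected. That term is taken there to imply that $\Om$ is diffeomorphic to a ball \cite[\S5.1]{Du}, and the proof uses the vanishing of the first two relative cohomology groups \cite[\S6.2]{Du}, which is \eqref{eq:Top}. Hence Theorem \ref{thm:Main} contains \cite[Theorem 1.1]{Du}. In Subsection \ref{sec:Sharp} we show that (i) fails on every domain that violates \eqref{eq:Top}, and that $\pi_1(\Om)=0$ alone is not enough.
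\end{rem}

Theorem \ref{thm:Main} follows by linear algebra from the next statement. The statement is classical, and our contribution is its proof.

\begin{Thm}[Solvability of the gauge problem]\label{thm:Gauge}
Let $\Om\subset\R^n$, $n\geq3$, be a bounded $C^2$-domain and let $B\in L^2(\Om,\R^n)$. Then \eqref{eq:Gauge} has a solution $v\in W^{1,2}(\Om,\Lambda^2)$ if and only if
\begin{align}\label{eq:Flux}
\int_\Om\langle B,z\rangle\,dx=0\quad\text{for all $z\in C_0^\infty(\Om,\R^n)$ with $dz=0$}.
\end{align}
One can choose $v$ with $\|v\|_{W^{1,2}(\Om)}\leq C(\Om)\|B\|_{L^2(\Om)}$. If $\mathbf{H}^2_c(\Om)=0$, the solution is unique.
\end{Thm}

\subsection{\sffamily Relation to Similar Results in the Literature}

The algebraic part of our argument is that of \cite{Du,IS}. For the gauge problem, \cite{Du} quotes Theorem 3.2.5 of Schwarz \cite{Sw}, a consequence of the Hodge--Morrey--Friedrichs decomposition; see \cite{CDK,R} for other accounts. The usual route to this result has four parts: Gaffney's inequality, a compactness argument for the closed range property, boundary regularity for an elliptic system, and the identification of harmonic fields with cohomology classes. We use none of these results. They are replaced by Proposition \ref{prop:Proj} and Lemmas \ref{lem:Pot} and \ref{lem:Dense}, which are proved in full.

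Parts of this route have been shortened before. Weber \cite{We} for $n=3$, and Kuhn and Pauly \cite{KP} for forms in any dimension, prove regularity directly for the first order system. They localize, flatten the boundary, and take difference quotients in the resulting problem with variable coefficients. Lim, Sprekeler and Waurick \cite{LSW} recently gave an elementary proof of the compactness step for vector fields, together with $W^{1,2}$-regularity on cubes.

Closest to our construction is that of vector potentials in $\R^3$ by Girault and Raviart \cite[Chap.~I, \S3]{GR} and by Amrouche, Bernardi, Dauge and Girault \cite{ABDG}. They extend $B$, apply the Fourier transform, and correct the boundary values by solving a scalar Neumann problem, for which $W^{2,2}$-regularity is known. Lemma \ref{lem:Pot} is their extension and Fourier argument, written in $\R^n$. For $n\geq4$ the correction is no longer a scalar problem.

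The main simplification is the proof of Proposition \ref{prop:Proj}, which treats this correction in all dimensions at once, without flattening the boundary and without a separate interior estimate. It is a global form of Nirenberg's method of difference quotients \cite{Ni}. The idea that a projection almost commutes with suitable vector fields is familiar. Barrett \cite{Ba} uses symmetries of a domain to prove regularity of its Bergman projection. Nguyen and Nguyen \cite{NN} estimate the commutator of the Leray projection with tangential derivatives. They deduce their estimate from elliptic regularity, whereas we go in the opposite direction. Lemma \ref{lem:Dense} uses the known device of moving along a transversal field before mollifying; see Ern and Guermond \cite{EG}.

\section{\sffamily Notational Conventions}

Throughout, $\Om\subset\R^n$ is a bounded $C^2$-domain with outer unit normal $\nu$, and $n\geq3$. Since $\nu$ is of class $C^1$, we may fix a compactly supported $C^1$ vector field $N=\sum_jN_je_j$ on $\R^n$ with $N=\nu$ on $\dv\Om$.

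We write $\Lambda^k=\Lambda^k\R^n$ and identify $k$-vector fields with $k$-forms. A \emph{test field} is a smooth field with compact support in $\Om$. The inner product and norm of $L^2(\Om)$ are $(\cdot,\cdot)$ and $\|\cdot\|_2$, and the norm of $W^{1,2}(\Om)$ is $\|\cdot\|_{1,2}$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\infty$ is its essential supremum.

We use three basic facts about scalar functions on a bounded $C^2$-domain $G$. There is a bounded extension operator $W^{1,2}(G)\to W^{1,2}(\R^n)$. The functions in $W^{1,2}(G)$ with zero trace form the closure $W^{1,2}_0(G)$ of $C_0^\infty(G)$. Functions with mean zero satisfy Poincar\'e's inequality $\|f\|_{L^2(G)}\leq C\|\nabla f\|_{L^2(G)}$.

\section{\sffamily Algebraic preliminaries}

\subsection{\sffamily Exterior and Clifford Products}

For $\xi\in\R^n$ let $w\mapsto\xi\ri w$ be the adjoint of $w\mapsto\xi\wedge w$, and let $\xi\gp w=\xi\wedge w+\xi\ri w$ be the Clifford product. Then
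\begin{align}\label{eq:Cliff}
\xi\gp(\xi\gp w)=\xi\ri(\xi\wedge w)+\xi\wedge(\xi\ri w)=|\xi|^2w.
\end{align}
In this notation
\begin{align*}
dw=\sum_je_j\wedge\dv_jw,\qquad \delta w=\sum_je_j\ri\dv_jw,\qquad \Dp w=\sum_je_j\gp\dv_jw.
\end{align*}
We have $d^2=\delta^2=0$, and $\delta=\dive$ on vector fields. A field $w$ is \emph{closed} if $dw=0$ in the sense of distributions. The tangential trace $w_T=\nu\ri(\nu\wedge w)$ preserves degrees, is the ordinary trace on scalars, and vanishes exactly when $\nu\wedge w=0$.

The exterior extension of $T\in\LL(\R^n)$ is given by $\widehat T1=1$ and $\widehat T(\xi_1\wedge\dots\wedge\xi_k)=T\xi_1\wedge\dots\wedge T\xi_k$. By the singular value decomposition, its norm on $\Lambda^k$ is at most $\|T\|^k$.

\subsection{\sffamily Cayley Transform}

Each of the relations $\M=(I-A)(I+A)^{-1}$ and $A=(I-\M)(I+\M)^{-1}$ is equivalent to
\begin{align}\label{eq:Cayley}
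(I+A)(I+\M)=2I.
\end{align}

\begin{Lem}\label{lem:Cayley}
If $A,\M\in\LL(\R^n)$ satisfy \eqref{eq:Cayley}, then for $E,B\in\R^n$
\begin{align}\label{eq:EB}
E-B=\M(E+B)\quad\Longleftrightarrow\quad B=AE.
\end{align}
Moreover, \eqref{eq:Cayley} is a bijection between bounded uniformly elliptic matrix fields $A$ and matrix fields $\M$ with $\|\M\|_\infty<1$.
\end{Lem}

\begin{proof}
The left side of \eqref{eq:EB} says that $2E=(I+\M)(E+B)$, that is, $(I+A)E=E+B$. This proves \eqref{eq:EB}. For $\eta=\xi+A\xi$ we get $\M\eta=\xi-A\xi$, and so
\begin{align*}
|\eta|^2-|\M\eta|^2=4\langle A\xi,\xi\rangle.
\end{align*}
If $\langle A\xi,\xi\rangle\geq\lambda|\xi|^2$, then $I+A$ is invertible, and this identity gives $\|\M\|^2\leq1-4\lambda(1+\|A\|)^{-2}$. If $\|\M\|\leq M<1$, then $I+\M$ is invertible and $\|A\|\leq\frac{1+M}{1-M}$. Since $2|\xi|\leq(1+M)|\eta|$, the identity gives $\langle A\xi,\xi\rangle\geq\frac{1-M}{1+M}|\xi|^2$.
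\end{proof}

\section{\sffamily Analytical preliminaries}

\subsection{\sffamily Closed Fields and Flows}

\begin{Def}
Let $Z$ be the closed subspace of $L^2(\Om,\Lambda^2)$ consisting of the fields whose extension by zero is closed in $\R^n$. Let $P$ be the orthogonal projection onto $Z$.
\end{Def}

For $v\in W^{1,2}(\Om,\Lambda^2)$ and $\psi\in C_0^\infty(\R^n,\Lambda^3)$, the divergence theorem gives $(dv,\psi)+(v,\delta\psi)=\int_{\dv\Om}\langle\nu\wedge v,\psi\rangle\,d\sigma$. Hence, for such $v$,
\begin{align}\label{eq:Z}
v\in Z\quad\Longleftrightarrow\quad dv=0\text{ in $\Om$ and }v_T=0\text{ on $\dv\Om$}.
\end{align}

Let $X$ be a $C^1$ vector field on $\R^n$ with $X$ and $DX$ bounded. Its flow $\Phi_t$ is a group of $C^1$-diffeomorphisms. The Jacobian matrix $J_t=D\Phi_t$ solves $\dv_tJ_t=(DX\circ\Phi_t)J_t$, so
\begin{align}\label{eq:Jac}
\|J_t-I\|_\infty\leq C|t|\quad\text{for }|t|\leq1.
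\end{align}
Consequently the pullbacks
\begin{align*}
U_tg=\Phi_t^\ast g=\widehat{J_t^{\mathsf T}}\,(g\circ\Phi_t),\qquad|t|\leq1,
\end{align*}
are uniformly bounded on $L^2(\R^n,\Lambda^2)$. As $t\to0$ we have $U_tg\to g$ in $L^2$, first for continuous $g$ with compact support and then for all $g$ by density. Finally, $U_t$ maps closed fields to closed fields. For smooth $g$ this follows by mollifying the map $\Phi_t$, since $d$ commutes with smooth pullbacks. The general case follows by mollifying $g$.

\begin{Lem}\label{lem:Dense}
The closed test bivector fields are dense in $Z$.
\end{Lem}

\begin{proof}
Extend $v\in Z$ by zero and take $X=N$. For $t>0$ the closed field $U_tv$ is supported in $\Phi_{-t}(\overline\Om)$. This is a compact subset of $\Om$, because $-N$ points strictly into $\Om$ along $\dv\Om$. Mollifications of $U_tv$ at small scales are therefore closed test fields. They converge to $U_tv$, and $U_tv\to v$ as $t\to0$.
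\end{proof}

\subsection{\sffamily Regularity of the Projection}

\begin{Prop}\label{prop:Proj}
Let $w\in W^{1,2}(\Om,\Lambda^2)$ and $v=Pw$. Then $v\in W^{1,2}(\Om,\Lambda^2)$ with $\|v\|_{1,2}\leq C(\Om)\|w\|_{1,2}$, and
\begin{align*}
\delta v=\delta w,\qquad dv=0,\qquad v_T=0.
\end{align*}
\end{Prop}

\begin{proof}
Write $w=v+r$ with $r\in Z^\perp$. For every test vector field $a$ we have $da\in Z$, so $(r,da)=0$. Thus $\delta r=0$, and $\Dp v=\delta v=\delta w$ as distributions in $\Om$. By \eqref{eq:Z}, it remains to bound the first derivatives of $v$ in $L^2$.

\emph{Step 1: tangential derivatives.} Let $X$ be a vector field as above that is tangent to $\dv\Om$, and put $\dv_X=\sum_jX_j\dv_j$. We claim that
\begin{align}\label{eq:Tan}
\|\dv_Xv\|_2\leq C(X)\|w\|_{1,2}.
\end{align}
The flow of $X$ preserves $\Om$, so $U_t$ acts on $L^2(\Om,\Lambda^2)$ and preserves $Z$. Hence the adjoint $V_t$ of $U_{-t}$ preserves $Z^\perp$. A change of variables gives $V_tg=\det(J_t)\,\widehat{J_t^{-1}}\,(g\circ\Phi_t)$. By \eqref{eq:Jac}, both operators are close to composition with $\Phi_t$:
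\begin{align}\label{eq:Close}
\|U_tg-g\circ\Phi_t\|_2+\|V_tg-g\circ\Phi_t\|_2\leq C|t|\,\|g\|_2.
\end{align}
The fields $U_tv-v\in Z$ and $V_tr-r\in Z^\perp$ are orthogonal, and therefore
\begin{align*}
\|U_tv-v\|_2&\leq\|(U_tv-v)+(V_tr-r)\|_2\\
&\leq\|w\circ\Phi_t-w\|_2+C|t|\,\|w\|_2\leq C|t|\,\|w\|_{1,2}.
\end{align*}
The last inequality uses $w\circ\Phi_t-w=\int_0^t(\dv_Xw)\circ\Phi_s\,ds$. By \eqref{eq:Close} again, $\|v\circ\Phi_t-v\|_2\leq C|t|\,\|w\|_{1,2}$. For a test field $\psi$, the function
\begin{align*}
t\mapsto(v\circ\Phi_t,\psi)=\big(v,\det(J_{-t})\,\psi\circ\Phi_{-t}\big)
\end{align*}
has derivative $-\big(v,\sum_j\dv_j(X_j\psi)\big)$ at $t=0$. This is the distribution $\dv_Xv$ applied to $\psi$, and its modulus is at most $C\|w\|_{1,2}\|\psi\|_2$. This proves \eqref{eq:Tan}.

\emph{Step 2: all derivatives.} The vector fields
\begin{align*}
X_{ij}=N_ie_j-N_je_i,\qquad Y_j=(1-|N|^2)e_j
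\end{align*}
are tangent to $\dv\Om$. The distributions $\dv_jv$ have order at most one, so they may be multiplied by $C^1$ functions. Expanding the definition of $X_{ij}$ gives
\begin{align*}
N\gp\dv_jv=N_j\Dp v+\sum_ie_i\gp\dv_{X_{ij}}v.
\end{align*}
We multiply on the left by $N$, use \eqref{eq:Cliff}, and add $\dv_{Y_j}v$ to both sides. The result is
\begin{align*}
\dv_jv=\dv_{Y_j}v+N\gp\Big(N_j\,\delta w+\sum_ie_i\gp\dv_{X_{ij}}v\Big).
\end{align*}
By \eqref{eq:Tan}, the right side lies in $L^2$ and has norm at most $C\|w\|_{1,2}$.
\end{proof}

\subsection{\sffamily A Potential without Boundary Conditions}

\begin{Lem}\label{lem:Pot}
If $B\in L^2(\Om,\R^n)$ satisfies \eqref{eq:Flux}, then $B=\delta w$ for some $w\in W^{1,2}(\Om,\Lambda^2)$ with $\|w\|_{1,2}\leq C(\Om)\|B\|_2$.
\end{Lem}

\begin{proof}
A function in $W^{1,2}(\Om)$ with locally constant trace is the sum of an element of $W^{1,2}_0(\Om)$ and a smooth function that is locally constant near $\dv\Om$. Its gradient is thus an $L^2$-limit of closed test fields, and is orthogonal to $B$.

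We first extend $B$. Let $G$ be the complement of $\overline\Om$ in an open ball containing $\overline\Om$. It consists of finitely many $C^2$-domains with disjoint closures. Given $f\in C^\infty(\R^n)$, let $c$ be the function on $G$ that equals, on each component, the mean of $f$ over that component. By Poincar\'e's inequality, $f-c$ extends from $G$ to some $g\in W^{1,2}(\R^n)$ of norm at most $C\|\nabla f\|_{L^2(G)}$. Since $f-g$ has locally constant trace on $\dv\Om$,
\begin{align*}
|(B,\nabla f)|=|(B,\nabla g)|\leq C\|B\|_2\|\nabla f\|_{L^2(G)}.
\end{align*}
Thus $\nabla f|_G\mapsto-(B,\nabla f)$ is a well-defined bounded functional on a subspace of $L^2(G,\R^n)$. By the Riesz representation theorem there is $B'\in L^2(G,\R^n)$, of norm at most $C\|B\|_2$, such that
\begin{align*}
\int_\Om\langle B,\nabla f\rangle\,dx+\int_G\langle B',\nabla f\rangle\,dx=0\quad\text{for all }f\in C^\infty(\R^n).
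\end{align*}
The field $\widetilde B$ that equals $B$ on $\Om$, $B'$ on $G$ and $0$ elsewhere is therefore divergence free in $\R^n$.

Its Fourier transform $b=\FT\widetilde B$ satisfies $\xi\ri b(\xi)=0$. As $\widetilde B$ is supported in a fixed ball, $\|b\|_{L^2(\R^n)}+\|b\|_{L^\infty(\R^n)}\leq C\|B\|_2$. Define a real bivector field $w$ by
\begin{align*}
\FT w(\xi)=-i|\xi|^{-2}\,\xi\wedge b(\xi).
\end{align*}
Since $|\xi|^{-2}$ is locally integrable for $n\geq3$, Plancherel's theorem gives
\begin{align*}
\|w\|_{W^{1,2}(\R^n)}^2\leq\int_{\R^n}(1+|\xi|^{-2})|b(\xi)|^2\,d\xi\leq C\|B\|_2^2.
\end{align*}
By \eqref{eq:Cliff}, $\FT(\delta w)=|\xi|^{-2}\,\xi\ri(\xi\wedge b)=b$. Hence $\delta w=B$ in $\Om$.
\end{proof}

\section{\sffamily Reduction to the Dirac--Beltrami Equation}

\subsection{\sffamily The Gauge Condition}

\begin{proof}[Proof of Theorem \ref{thm:Gauge}]
If $B=\delta v$ and $z$ is a closed test vector field, then $(B,z)=-(v,dz)=0$. Conversely, assume \eqref{eq:Flux} and take $w$ from Lemma \ref{lem:Pot}. By Proposition \ref{prop:Proj}, $v=Pw$ solves \eqref{eq:Gauge} and satisfies the estimate.

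Let $h$ be the difference of two solutions. Then $\delta h=0$, and $h\in Z$ by \eqref{eq:Z}. If $\mathbf{H}^2_c(\Om)=0$, every closed test bivector field has the form $da$ with $a$ a test field, and $(h,da)=-(\delta h,a)=0$. By Lemma \ref{lem:Dense}, $h\in Z^\perp$, so $h=0$.
\end{proof}

\subsection{\sffamily The Dirichlet Problem}

For $F=u+v\in W^{1,2}(\Om,\Lambda^0\oplus\Lambda^2)$ we have $\mathcal{D}^\pm F=(\nabla u\pm\delta v)+dv$ and $F_T=u+v_T$. Let $A$ and $\M$ be related by \eqref{eq:Cayley}. Separating degrees and applying \eqref{eq:EB} to the vector part, we see that \eqref{eq:DB} is equivalent to
\begin{align}\label{eq:Split}
\left\{
\begin{array}{lll}
\delta v=A\nabla u, & dv=\widehat{\M}\,dv & \text{in }\Om,\\
u=\phi, & v_T=0 & \text{on }\dv\Om.
\end{array}\right.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:Main}(i)]
Since $\mathbf{H}^1_c(\Om)=0$, every closed test vector field is the gradient of a test function. So for $B=A\nabla u$, condition \eqref{eq:Flux} is the weak form of the equation in \eqref{eq:Dir}. Theorem \ref{thm:Gauge} gives a unique solution $v$ of \eqref{eq:Gauge}, and then \eqref{eq:Split} holds. Lemma \ref{lem:Cayley} gives $\|\M\|_\infty<1$.
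\end{proof}

\subsection{\sffamily Converse Direction}

\begin{proof}[Proof of Theorem \ref{thm:Main}(ii)]
By Lemma \ref{lem:Cayley}, $A$ is bounded and uniformly elliptic. From \eqref{eq:Split} we get $\dive A\nabla u=\delta^2v=0$ and $u=\phi$ on $\dv\Om$. Also $|dv|\leq\|\M\|_\infty^3|dv|$ almost everywhere. Hence $dv=0$, and $v$ solves \eqref{eq:Gauge}.
\end{proof}

\subsection{\sffamily Necessity of the Topological Hypothesis}\label{sec:Sharp}

The proof of Theorem \ref{thm:Main} is complete. We now check that nothing was lost by assuming \eqref{eq:Top}.

\begin{Prop}
Fix a bounded uniformly elliptic $A$. Suppose that for every weak solution $u\in W^{1,2}(\Om)$ of $\dive A\nabla u=0$, problem \eqref{eq:Gauge} with $B=A\nabla u$ has exactly one solution in $W^{1,2}(\Om,\Lambda^2)$. Then \eqref{eq:Top} holds.
\end{Prop}

\begin{proof}
A closed test vector field $z$ equals $\nabla f$ for some $f\in C^\infty(\R^n)$. By the Lax--Milgram lemma there is a weak solution $u$ with $u-f\in W^{1,2}_0(\Om)$. By \eqref{eq:Flux}, $(A\nabla u,\nabla u)=(A\nabla u,z)=0$, so $u$ is a constant $c$. Now $f-c$ vanishes on $\dv\Om$ and is locally constant near $\dv\Om$. Its restriction to $\Om$ is therefore a test function with gradient $z$. Thus $\mathbf{H}^1_c(\Om)=0$.

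Suppose that a closed test bivector field $z$ has a nonzero class in $\mathbf{H}^2_c(\Om)$. By Poincar\'e duality \cite[\S5]{BT}, there is a smooth closed $(n-2)$-form $\eta$ on $\Om$ with $\int_\Om z\wedge\eta\neq0$. Choose a smooth compactly supported vector field on $\R^n$ that points strictly into $\Om$ along $\dv\Om$ and vanishes near the support of $z$. Let $\Psi$ be its flow at time one. Then $\Psi^\ast\eta$ is smooth and closed near $\overline\Om$, and equals $\eta$ on the support of $z$. Its Hodge dual $w$ satisfies $\delta w=0$ and $(w,z)\neq0$. By Proposition \ref{prop:Proj}, $Pw$ solves \eqref{eq:Gauge} with $B=0$. Since $(Pw,z)=(w,z)\neq0$, this contradicts uniqueness for $u=0$.
\end{proof}

Both existence and uniqueness can fail when the fundamental group is trivial.

\begin{ex}
On the shell $\{1<|x|<2\}$ take $A=I$ and $u=|x|^{2-n}$. The trace of $u$ is locally constant, but $B=\nabla u$ is not orthogonal to $\nabla u$. By the first paragraph of the proof of Lemma \ref{lem:Pot}, condition \eqref{eq:Flux} fails, so \eqref{eq:Gauge} has no solution.
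\end{ex}

\begin{ex}
Let $n\geq4$, write $x=(y,x_n)\in\R^{n-1}\times\R$, and let $\Om=\{(|y|-2)^2+x_n^2<1\}$. This domain is diffeomorphic to the product of $\mathbb{S}^{n-2}$ and a disc. The field $E=|y|^{1-n}y$ is closed, divergence free and independent of $x_n$, and $\nu$ lies in the span of $E$ and $e_n$. Hence $E\wedge e_n$ is a nonzero solution of \eqref{eq:Gauge} with $B=0$.
\end{ex}

\end{document}
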